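\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Horseshoes for Banach cocycles via Green functions]{Horseshoes and Lyapunov exponents for Banach cocycles via Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an ergodic hyperbolic measure of positive entropy for a $C^r$ $(r>1)$ diffeomorphism, together with a quasi-compact H\"older cocycle of injective operators on a Banach space. Zou and Cao showed that the measure can be approximated by horseshoes on which the cocycle has a dominated splitting with almost the same Lyapunov exponents. We give a short proof. One linear estimate, obtained by patching the Green functions of regular orbits, yields the shadowing lemma, the hyperbolicity of the horseshoe and the splitting. Lyapunov norms, Pesin charts and invariant cones are not needed.
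\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be an ergodic hyperbolic measure of positive entropy for a $C^r$ $(r>1)$ diffeomorphism $f$, and let $\cA$ be a quasi-compact H\"older cocycle of injective operators on a Banach space. A theorem of Zou and Cao \cite{ZC} provides horseshoes that approximate the entropy of $\mu$ and carry dominated splittings for $\cA$, with growth rates close to the Lyapunov exponents of $\cA$. The purpose of this paper is to give a simpler proof of that theorem, which is stated in full in Section 2.

Horseshoe approximation of hyperbolic measures goes back to Katok \cite{Katok}; see also Katok and Mendoza \cite{KM}. Avila, Crovisier and Wilkinson \cite[Theorem 3.3]{ACW} added control of the splitting and of the exponents of $Df$. Versions for $C^1$ diffeomorphisms are due to Gelfert \cite{Gelfert} and to Wang, Zou and Cao \cite{WZC} under domination, and to Cao, Mi and Zou \cite{CMZ} for continuous splittings. Noninvertible maps are treated by Yang \cite{Yang} and by Cao, Pesin and Zhao \cite{CPZ}.

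In infinite dimensions, Lian and Young \cite{LY} extended Katok's theory to maps of Hilbert spaces. Kalinin and Sadovskaya \cite{KS} and Backes and Dragi\v{c}evi\'c \cite{BD} approximated exponents of Banach cocycles by periodic data. The proof in \cite{ZC} builds the horseshoe from Katok's rectangles in Pesin charts. It then establishes invariant cones for $\cA$ in Lyapunov norms and, separately, for $Df$, and obtains the splitting as a limit in the Grassmannian.

We replace these steps by the inversion of one bidiagonal matrix. An orbit of the horseshoe is, at each time $k$, close to a regular point $x_k$. Taking the $k$-th column of the Green function of $x_k$, for every $k$, gives an approximate right inverse, and taking rows gives an approximate left inverse. A Neumann series then produces the inverse (Lemma \ref{patch}). Its diagonal entries are the invariant projections, and their continuity is the resolvent identity. Applied to $Df$, the same lemma gives shadowing and hyperbolicity. Besides textbook facts, we use only the multiplicative ergodic theorem and the Brin--Katok entropy formula.

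Several ideas are borrowed. Concatenating separated returning orbit segments is Katok's scheme \cite{Katok}. Hyperbolicity is expressed as invertibility of a difference operator by Mather \cite{Mather} and Henry \cite[\S7.6]{Henry}, and in the nonuniform case, with an application to shadowing, by Dragi\v{c}evi\'c and Slijep\v{c}evi\'c \cite{DS}. For shadowing by a contraction in a sequence space see \cite{CLP}. Patching local inverses is the classical parametrix construction; related local-to-global results for uniform dichotomies are discussed in \cite[\S6]{BFP}. The tempering argument in Lemma \ref{regular} is Ma\~n\'e's \cite[Lemma III.8]{Mane}. Our contribution is to carry out the patching with nonuniform constants and to derive the whole theorem from it.

Section 2 contains the statement and two elementary lemmas on Green functions. The theorem is proved in Section 3.

\section{Preliminaries}

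\subsection{Cocycles and Lyapunov exponents}
Throughout, $f$ is a $C^r$ $(r>1)$ diffeomorphism of a compact Riemannian manifold $M$ without boundary, and $\mu$ is an ergodic invariant probability measure. Let $L(X)$ be the space of bounded operators on a Banach space $X$. A H\"older map $A:M\to L(X)$ generates the cocycle $\cA^n_x=A(f^{n-1}x)\cdots A(x)$. Write $\|T\|_\kappa$ for the infimum of those $s>0$ such that the image of the unit ball under $T$ is covered by finitely many balls of radius $s$. The cocycle is \emph{quasi-compact} with respect to $\mu$ if
\[
\kappa(\cA,\mu):=\lim_{n\to\infty}\frac1n\int\log\|\cA^n_x\|_\kappa\,d\mu
<\lim_{n\to\infty}\frac1n\int\log\|\cA^n_x\|\,d\mu .
\]
A splitting $X=E_1(x)\oplus\dots\oplus E_i(x)\oplus F_i(x)$ into closed subspaces is \emph{$\cA$-invariant} if $A(x)E_j(x)=E_j(fx)$ and $A(x)F_i(x)\subset F_i(fx)$. Negative iterates are defined on the $E_j$ by inverting these restrictions. A map is \emph{$\mu$-continuous} if it is continuous on each of countably many compact sets whose union has full measure. For $k_0\le\infty$, let $\mathbb N_{k_0}$ be the set of integers $i$ with $1\le i\le k_0$.

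\begin{theorem}[Thieullen \cite{Th}]\label{met}
Suppose that every $A(x)$ is injective and that $\cA$ is quasi-compact. There are $1\le k_0\le\infty$, numbers $\lambda_1>\lambda_2>\dots>\kappa(\cA,\mu)$ and positive integers $d_1,d_2,\dots$, indexed by $\mathbb N_{k_0}$, with the following property. For each $i\in\mathbb N_{k_0}$, an invariant set of full measure carries a $\mu$-continuous $\cA$-invariant splitting $X=E_1(x)\oplus\dots\oplus E_i(x)\oplus F_i(x)$ with $\dim E_j(x)=d_j$ and
\[
\lim_{n\to\pm\infty}\frac1n\log\|\cA^n_xu\|=\lambda_j\quad(0\ne u\in E_j(x)),\qquad
\lim_{n\to+\infty}\frac1n\log\|\cA^n_x|_{F_i(x)}\|=\lambda_{i+1}.
\]
Here $\lambda_{k_0+1}=\kappa(\cA,\mu)$ if $k_0<\infty$.
\end{theorem}

\subsection{Main result}
The measure $\mu$ is \emph{hyperbolic} if all Lyapunov exponents of $Df$ are nonzero. By a \emph{hyperbolic horseshoe} we mean a locally maximal hyperbolic set that is a disjoint union of compact sets $\Lambda^*,f\Lambda^*,\dots,f^{\tau-1}\Lambda^*$, where $f^\tau\Lambda^*=\Lambda^*$ and $f^\tau|_{\Lambda^*}$ is conjugate to a full shift on at least two symbols. Such a set is a horseshoe in the sense of each of \cite{ACW,CMZ,ZC}. We metrize the weak$^*$ topology on probability measures by
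\[
D(\nu,\nu')=\sum_{j\ge1}2^{-j}\Big|\int\varphi_j\,d\nu-\int\varphi_j\,d\nu'\Big|,
\]
where $(\varphi_j)$ is dense in the unit sphere of $C(M)$. Note that $D$ is convex and $D\le2$.

\begin{theorem}[Zou--Cao \cite{ZC}]\label{main}
Suppose that $\mu$ is hyperbolic with $h_\mu(f)>0$, that $A:M\to L(X)$ is H\"older with every $A(x)$ injective, and that $\cA$ is quasi-compact with respect to $\mu$. Let $i\in\mathbb N_{k_0}$ and $\eps_i=\frac12\min_{j\le i}(\lambda_j-\lambda_{j+1})$. For every $0<\eps<\eps_i$ there is a hyperbolic horseshoe $\Lambda$ such that:
\begin{enumerate}
\item $|h_{\rm top}(f|_\Lambda)-h_\mu(f)|<\eps$;
\item the Hausdorff distance between $\Lambda$ and $\supp\mu$ is less than $\eps$;
\item $D(\mu,\nu)<\eps$ for every invariant probability measure $\nu$ on $\Lambda$;
\item there is a continuous $\cA$-invariant splitting $X=E_1(y)\oplus\dots\oplus E_i(y)\oplus F_i(y)$ on $\Lambda$, with $\dim E_j(y)=d_j$, such that for all sufficiently large $n$ and all $y\in\Lambda$,
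\begin{align*}
e^{(\lambda_j-\eps)n}\|u\|\le\|\cA^n_yu\|&\le e^{(\lambda_j+\eps)n}\|u\|&&(u\in E_j(y),\ 1\le j\le i),\\
\|\cA^n_yv\|&\le e^{(\lambda_{i+1}+\eps)n}\|v\|&&(v\in F_i(y)).
\end{align*}
\end{enumerate}
\end{theorem}

If $\lambda_{i+1}=-\infty$, the last inequality cannot hold literally for an injective operator and $v\neq0$. In that case $\lambda_{i+1}$ stands, in Theorem \ref{main} and from now on, for an arbitrary real number below $\lambda_i$, fixed in advance. Injectivity of $A(x)$ is used only to invoke Theorem \ref{met}.

\subsection{Green functions for cocycles}
Let $Y$ be a Banach space and $\gamma>0$. The matrices $S=(S(n,k))_{n,k\in\Z}$ with entries in $L(Y)$ and
\[
|S|:=\sup_n\sum_k e^{\gamma|n-k|}\|S(n,k)\|<\infty
\]
form a Banach algebra $\fA$ with unit $I$. Clearly $\|S(n,k)\|\le|S|e^{-\gamma|n-k|}$. In the other direction,
\begin{equation}\label{entries}
\|S(n,k)\|\le c\,e^{-2\gamma|n-k|}\ \text{ for all }n,k\quad\Longrightarrow\quad|S|\le c\sum_{n\in\Z} e^{-\gamma|n|}.
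\end{equation}

Let $B:M\to L(Y)$ be continuous, and write $B^n_y$ for the cocycle it generates. For any sequence $\mathbf y=(y_n)_{n\in\Z}$ in $M$, let $T_{\mathbf y}\in\fA$ be the matrix of the operator
\[
(T_{\mathbf y}u)_{n+1}=u_{n+1}-B(y_n)u_n .
\]
If $y_n=f^ny$ we write $T_y$. A \emph{Green function} along $\mathbf y$ is a matrix $G$, not necessarily in $\fA$, with $T_{\mathbf y}G=GT_{\mathbf y}=I$. Explicitly,
\begin{equation}\label{green}
\begin{aligned}
G(n+1,k)-B(y_n)G(n,k)&=I(n+1,k),\\
G(n,k)-G(n,k+1)B(y_k)&=I(n,k).
\end{aligned}
\end{equation}

\begin{lemma}\label{split}
Let $\Lambda$ be a compact invariant set. Suppose that for every $y\in\Lambda$ the matrix $T_y$ has an inverse $G_y\in\fA$ with $|G_y|\le c$. Then $Q(y)=G_y(0,0)$ and $P(y)=\Id-Q(y)$ are projections, norm continuous in $y$. Moreover $B(y)P(y)=P(fy)B(y)$, the operator $B(y)$ maps $\im P(y)$ bijectively onto $\im P(fy)$, and
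\begin{equation}\label{dich}
\|B^n_yQ(y)\|\le ce^{-\gamma n},\qquad\|P(y)u\|\le ce^{-\gamma n}\|B^n_yu\|\qquad(n\ge1,\ u\in Y).
\end{equation}
\end{lemma}

\begin{proof}
Inverses are unique, so $G_{fy}(n,k)=G_y(n+1,k+1)$. Iterating \eqref{green} gives, for $n\ge1$,
\begin{gather*}
B^n_yQ(y)=G_y(n,0)=Q(f^ny)B^n_y,\\
G_y(0,n)B^n_y=-P(y),\qquad B^n_yG_y(0,n)=-P(f^ny).
\end{gather*}
This proves the commutation relation and \eqref{dich}. Also $P(y)Q(y)=-G_y(0,n)G_y(n,0)$ tends to $0$ as $n\to\infty$, so $P(y)$ and $Q(y)$ are projections. By \eqref{dich}, $B(y)$ is injective on $\im P(y)$. It maps this space onto $\im P(fy)$ because $P(fy)=P(fy)^2=-B(y)P(y)G_y(0,1)$. Finally, $G_y-G_z=G_y(T_z-T_y)G_z$ gives
\[
\|Q(y)-Q(z)\|\le c^2\sum_{n\in\Z}e^{-\gamma|n|}\,\|B(f^ny)-B(f^nz)\|,
\]
and the right side tends to $0$ as $z\to y$.
\end{proof}

\subsection{Regular points}
Assume the hypotheses of Theorem \ref{main} and fix $i$ and $\eps$. Embed $M$ smoothly in some $\R^N$. The Euclidean distance $\|x-y\|$ on $M$ is equivalent to the Riemannian one. Let $p$ be the nearest point projection from a tubular neighborhood onto $M$, and put $g=f\circ p$. For $x\in M$, the operator $Dg(x)\in L(\R^N)$ equals $D_xf$ on $T_xM$ and vanishes on $(T_xM)^\perp$.

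Put $a_j^\pm=\lambda_j\pm\eps/2$. Let $\cB$ be the following finite family of H\"older maps on $M$:
\[
Dg\qquad\text{and}\qquad e^{-a}A\quad\text{for } a\in\{a_1^+>a_1^->\dots>a_i^+>a_i^->a_{i+1}^+\}.
\]
Each $B\in\cB$ has an invariant splitting $H(x)\oplus F(x)$ almost everywhere, with $\dim H(x)<\infty$. For $Dg$, take $H=E^u$ and $F=E^s\oplus(TM)^\perp$, where $E^u\oplus E^s$ is the Oseledets splitting of $Df$ into positive and negative exponents \cite{Os}. For $e^{-a}A$, let $H$ be the sum of the spaces $E_j$, $j\le i$, of Theorem \ref{met} with $\lambda_j>a$, and let $F$ be the sum of the remaining summands. Let $\hat P(x)$ be the projection onto $H(x)$ along $F(x)$. We can fix $\gamma>0$ such that for all $B\in\cB$, almost everywhere,
\begin{equation}\label{gap}
\limsup_{n\to\infty}\frac1n\log\|B^n_x|_{F(x)}\|<-4\gamma,\qquad
\limsup_{n\to\infty}\frac1n\log\|B^{-n}_x|_{H(x)}\|<-4\gamma .
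\end{equation}

Let $\theta\ge2$ be a Lipschitz constant for $f$ and $f^{-1}$. Choose $\alpha\in(0,1)$ so small that $A$ is $\alpha$-H\"older, $Dg$ is $\alpha$-H\"older near $M$, and
\begin{equation}\label{alpha}
(\theta e^\gamma)^\alpha\le e^\gamma .
\end{equation}
Put $\delta=\alpha\gamma$.

\begin{lemma}\label{regular}
There are an invariant set $\cR$ of full measure and a measurable function $K:\cR\to[1,\infty)$ with $K(f^{\pm1}x)\le e^\delta K(x)$ such that the following holds. For $B\in\cB$ and $x\in\cR$, there is a Green function $\hat G_x$ along the orbit of $x$ with $\hat G_x(0,0)=\Id-\hat P(x)$ and
\[
\|\hat G_x(n,0)\|,\ \|\hat G_x(0,n)\|\le K(x)e^{-3\gamma|n|}\qquad(n\in\Z).
\]
\end{lemma}

\begin{proof}
Define
\[
\hat G_x(n,0)=\begin{cases}B^n_x(\Id-\hat P(x)),&n\ge0,\\ -B^n_x\hat P(x),&n<0,\end{cases}
\qquad\hat G_x(n,k)=\hat G_{f^kx}(n-k,0).
\]
Invariance of the splitting gives \eqref{green}. The function
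\[
K_0(x)=1+\max_{B\in\cB}\ \sup_{n\in\Z}e^{4\gamma|n|}\|\hat G_x(n,0)\|
\]
is finite almost everywhere by \eqref{gap}. It is measurable, since the splittings, and hence the maps $x\mapsto\hat G_x(n,0)$, are $\mu$-continuous.

By \eqref{green}, $\hat G_x(n,0)=\hat G_{fx}(n-1,0)B(x)+I(n,0)$. Hence $K_0/(K_0\circ f)$ is bounded, so $\log K_0-\log K_0\circ f$ is bounded above. Birkhoff's theorem for this function shows that $\frac1n\log K_0(f^nx)$ has limits, possibly infinite, as $n\to\pm\infty$, for almost every $x$. By Poincar\'e recurrence both limits are $0$. Therefore
\[
K(x)=\sup_{n\in\Z}K_0(f^nx)e^{-\delta|n|}
\]
is finite on an invariant set $\cR$ of full measure, and $K(f^{\pm1}x)\le e^\delta K(x)$. The bound for $\hat G_x(n,0)$ is immediate. The other follows from $\|\hat G_x(0,n)\|\le K_0(f^nx)e^{-4\gamma|n|}$ and $\delta\le\gamma$.
\end{proof}

\section{Proof of Theorem \ref{main}}

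Fix $\ell$ such that $\cR_\ell=\{x\in\cR\cap\supp\mu:K(x)\le\ell\}$ has positive measure. The letter $C$ denotes constants that depend only on the choices made so far. In particular they do not depend on the parameters $\rho$ and $m$ below.

\subsection{Patching Green functions}
Let $0<\rho<1$ and $m\ge1$. Suppose that points $\omega_j$, $j\in\Z$, satisfy
\[
\omega_j,\,f^m\omega_j\in\cR_\ell,\qquad\|f^m\omega_j-\omega_{j+1}\|\le\rho^2 .
\]
We call the sequence $x_{jm+s}=f^s\omega_j$ $(0\le s<m)$ a \emph{$(\rho,m)$-pseudo-orbit}. Let $t_n$ be the distance from $n$ to $m\Z$. Then $|t_n-t_k|\le|n-k|$, and Lemma \ref{regular} gives
\begin{equation}\label{Kt}
K(x_n)\le\ell e^{\delta t_n}.
\end{equation}
A sequence $(y_n)$ in $M$ \emph{follows} $(x_n)$ if $\|y_n-x_n\|\le\rho e^{-\gamma t_n}$ for all $n$. Let $\Theta$ be the diagonal matrix with entries $e^{-\delta t_n}\Id$.

\begin{lemma}\label{patch}
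The following holds for all sufficiently small $\rho$ and all $m$. If $\mathbf y$ follows a $(\rho,m)$-pseudo-orbit $(x_n)$ and $B\in\cB$, then $T_{\mathbf y}$ has an inverse $G\in\fA$, and
\[
|G\Theta|\le C,\qquad\|G(0,0)-\hat G_{x_0}(0,0)\|<1 .
\]
\end{lemma}

\begin{proof}
We first compare $\mathbf y$ with the true orbit of $x_k$. The distance $\|f^nx_k-x_{k+n}\|$ vanishes for $|n|<t_k$. For every $n$ it is at most $\rho(\theta+\dots+\theta^{|n|})\le2\rho\theta^{|n|}$. Also $\|x_{k+n}-y_{k+n}\|\le\rho e^{\gamma(|n|-t_k)}$. Hence
\[
\|f^nx_k-y_{k+n}\|\le3\rho\,e^{-\gamma t_k}(\theta e^\gamma)^{|n|}.
\]
By \eqref{alpha}, the operators $\Delta_k(n)=B(f^nx_k)-B(y_{k+n})$ therefore satisfy
\begin{equation}\label{Delta}
\|\Delta_k(n)\|\le C\rho^\alpha e^{-\delta t_k+\gamma|n|}.
\end{equation}

Define matrices $S$ and $S'$ by
\[
S(k+n,k)=\hat G_{x_k}(n,0),\qquad S'(k,k+n)=\hat G_{x_k}(0,n).
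\]
By Lemma \ref{regular} and \eqref{Kt}, these entries have norm at most $\ell e^{\delta t_k-3\gamma|n|}$. Since $t_k\le m$, we have $S,S'\in\fA$. Since $t_k-t_{k+n}\le|n|$ and $\delta\le\gamma$, \eqref{entries} gives $|S'\Theta|\le C$.

Put $R=T_{\mathbf y}S-I$ and $R'=S'T_{\mathbf y}-I$. The identities \eqref{green} for $\hat G_{x_k}$ give
\[
R(k+n+1,k)=\Delta_k(n)\hat G_{x_k}(n,0),\qquad R'(k,k+n)=\hat G_{x_k}(0,n+1)\Delta_k(n).
\]
In both products the factor $e^{\delta t_k}$ cancels against the factor $e^{-\delta t_k}$ in \eqref{Delta}, so both have norm at most $C\rho^\alpha e^{-2\gamma|n|}$. By \eqref{entries}, $|R|$ and $|R'|$ are at most $C\rho^\alpha$, which is less than $\frac12$ for small $\rho$.

Thus $T_{\mathbf y}$ has the right inverse $S(I+R)^{-1}$ and the left inverse $G=(I+R')^{-1}S'$. So it is invertible, and $|G\Theta|\le2|S'\Theta|\le C$. Finally $S'-G=R'G$ and $t_0=0$, whence
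\[
\|\hat G_{x_0}(0,0)-G(0,0)\|\le|R'G\Theta|\le C\rho^\alpha<1
\]
for small $\rho$.
\end{proof}

The case $B=Dg$ gives a form of Katok's shadowing lemma.

\begin{lemma}\label{shadow}
For all sufficiently small $\rho$ and all $m$, every $(\rho,m)$-pseudo-orbit is followed by exactly one orbit of $f$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{patch} with $B=Dg$ and $\mathbf y=(x_n)$. Give the bounded sequences in $\R^N$ the norm $\|u\|_*=\sup_ne^{\gamma t_n}\|u_n\|$. Since $t_n\le t_k+|n-k|$, every $S\in\fA$ acts on this Banach space with norm at most $|S|$. For $\|u\|_*\le\rho$ put
\[
\Phi(u)_{n+1}=g(x_n+u_n)-x_{n+1}-Dg(x_n)u_n .
\]
A two-sided orbit of $g$ lies in $M$ and is an orbit of $f$. Hence $(x_n+u_n)$ is an orbit of $f$ if and only if $T_{\mathbf y}u=\Phi(u)$, that is, $u=G\Phi(u)$.

We have $\Phi(0)_n=0$ unless $t_n=0$, so $\|\Theta^{-1}\Phi(0)\|_*\le\rho^2$. For $\|u\|_*,\|v\|_*\le\rho$, the mean value inequality gives
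\[
\|\Phi(u)_{n+1}-\Phi(v)_{n+1}\|\le C(\rho e^{-\gamma t_n})^\alpha\|u_n-v_n\|=C\rho^\alpha e^{-\delta t_n}\|u_n-v_n\| .
\]
Thus $G\Phi=(G\Theta)(\Theta^{-1}\Phi)$ has Lipschitz constant at most $C\rho^\alpha$, and $\|G\Phi(0)\|_*\le C\rho^2$. For small $\rho$ it is a contraction of the ball $\|u\|_*\le\rho$ into itself, and so has a unique fixed point there.
\end{proof}

\subsection{Construction of hyperbolic horseshoes}
Write $h=h_\mu(f)$, and let $\mu_{x,n}$ be the empirical measure of $x,fx,\dots,f^{n-1}x$. Put $d_n(x,y)=\max_{0\le k<n}\|f^kx-f^ky\|$, and let $B_n(x,\rho)$ be the closed $d_n$-ball. As $0<h<\infty$ and $\mu$ is ergodic, the Brin--Katok theorem \cite{BK} states that
\[
\lim_{\rho\to0}\liminf_{n\to\infty}-\frac1n\log\mu(B_n(x,\rho))=h\qquad\text{for $\mu$-almost every }x.
\]

\smallskip\noindent\emph{Step 1: the alphabet.}
Choose $0<\eta<\min\{h,\eps\}/3$ so small that every probability measure within $D$-distance $2\eta$ of $\mu$ gives positive mass to each Riemannian $\eps/2$-ball centered in $\supp\mu$. This is possible because $\supp\mu$ is covered by finitely many open $\eps/4$-balls of positive measure. Next choose $\rho$ so small that:
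\begin{itemize}
\item Lemmas \ref{patch} and \ref{shadow} hold;
\item if $\|x-y\|\le\rho$, then $D(\mu_{x,1},\mu_{y,1})\le\eta$ and the Riemannian distance from $x$ to $y$ is at most $\eps/2$;
\item the lower limit above, at radius $4\rho$, exceeds $h-\eta$ on a subset of $\cR_\ell$ of positive measure.
\end{itemize}
Using also Birkhoff's theorem, we find $n_0$ and a set $\Gamma\subset\cR_\ell$ of positive measure and Euclidean diameter at most $\rho^2$ such that
\begin{equation}\label{Gamma}
\mu(B_n(x,4\rho))\le e^{-(h-\eta)n},\qquad D(\mu_{x,n},\mu)\le\eta\qquad(x\in\Gamma,\ n\ge n_0).
\end{equation}

By ergodicity, the Ces\`aro averages of $\mu(\Gamma\cap f^{-m}\Gamma)$ tend to $\mu(\Gamma)^2$. So $\mu(\Gamma\cap f^{-m}\Gamma)\ge\frac12\mu(\Gamma)^2$ for infinitely many $m\ge n_0$. For such an $m$, let $W$ be a maximal subset of $\Gamma\cap f^{-m}\Gamma$ whose points are at mutual $d_m$-distance greater than $4\rho$. The balls $B_m(v,4\rho)$, $v\in W$, cover $\Gamma\cap f^{-m}\Gamma$. Hence $\#W\ge\frac12\mu(\Gamma)^2e^{(h-\eta)m}$. We fix $m$ so large that $J=\lceil e^{(h-2\eta)m}\rceil\ge2$ satisfies
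\begin{equation}\label{count}
\#W\ge J+m,\qquad h-2\eta\le\tfrac1m\log J<h .
\end{equation}

Each $\omega\in W^\Z$ defines a $(\rho,m)$-pseudo-orbit. Let $\pi\omega$ be the point at time $0$ of the orbit that follows it. Uniqueness in Lemma \ref{shadow} shows that $\pi\sigma=f^m\pi$, where $\sigma$ is the shift. It also shows that $\pi$ has a closed graph, so $\pi$ is continuous. Since $d_m(\pi\omega,\omega_0)\le\rho$, the map $\pi$ is injective.

\smallskip\noindent\emph{Step 2: a marker.}
The sets $f^k\pi(W^\Z)$, $0\le k<m$, may overlap. The only purpose of this step is to remove the overlaps, by the usual symbolic device of a marker word.

Fix $w\in W$ and let $Z_w=\pi\{\omega:\omega_0=\omega_1=w\}$. Call a letter \emph{exceptional} if it equals $\omega_0$ for some $\omega$ with $\pi\omega\in f^sZ_w$ and some $0\le s<m$. Each $f^sZ_w$ has $d_m$-diameter at most $2\rho$. Two letters arising from the same $s$ are thus within $d_m$-distance $4\rho$, and so coincide. Hence there are at most $m$ exceptional letters, and we can choose a set $V\subset W$ of $J$ nonexceptional ones.

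Take a nonperiodic $\zeta\in V^\Z$. Then $\pi\zeta$ is not periodic for $f$. So for large $b$ the cylinder $Z=\{\omega:\omega_j=\zeta_j\text{ for }|j|\le b\}$ satisfies
\begin{equation}\label{marker}
f^k(\pi Z)\cap\pi Z=\varnothing\qquad(0<|k|\le m).
\end{equation}
Given $q\ge1$, put $q'=q+2b+3$. Let $\Omega$ consist of the sequences that have, at every multiple of $q'$, the beginning of a word
\[
w\,w\,\zeta_{-b}\cdots\zeta_b\,v_1\cdots v_q\qquad(v_1,\dots,v_q\in V).
\]
Set $\tau=mq'$, $\Lambda^*=\pi\Omega$ and $\Lambda=\bigcup_{0\le k<\tau}f^k\Lambda^*$. Then $f^\tau|_{\Lambda^*}$ is conjugate to the full shift on $J^q$ symbols.

To see that the union is disjoint, suppose $f^k\pi\omega=\pi\omega'$ with $\omega,\omega'\in\Omega$. We show that $\tau$ divides $k$. For $j=\lceil k/m\rceil$ we have $\pi\sigma^j\omega\in f^{jm-k}Z_w$. So $\omega_j$ is exceptional, and $j\equiv0$ or $1$ modulo $q'$. After changing $k$ by a multiple of $\tau$ and shifting $\omega$ accordingly, we have $j\in\{0,1\}$ and thus $|k|\le m$. Both $\sigma^{b+2}\omega$ and $\sigma^{b+2}\omega'$ lie in $Z$, so \eqref{marker} forces $k=0$.

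\smallskip\noindent\emph{Step 3: conclusions} (i)--(iii).
We have $h_{\rm top}(f|_\Lambda)=\frac{q}{q'}\cdot\frac1m\log J$. By \eqref{count}, we can fix $q$ so large that this number lies in $(h-3\eta,h)$. This proves (i).

The orbit of any $y\in\Lambda$ consists of blocks of length $m$, each $\rho$-close to the orbit segment of a letter of $W$. By \eqref{Gamma} and the choice of $\rho$, the empirical measure of each block is within $2\eta$ of $\mu$. Allowing for two incomplete blocks, we get $D(\mu_{y,n},\mu)\le2\eta+4m/n$. An invariant probability measure $\nu$ on $\Lambda$ equals $\int\mu_{y,n}\,d\nu(y)$ for every $n$. Hence $D(\nu,\mu)\le2\eta<\eps$, which is (iii).

Since $\Lambda$ carries such a measure, the choice of $\eta$ shows that $\Lambda$ meets every $\eps/2$-ball centered in $\supp\mu$. Conversely, the pseudo-orbits lie in $\supp\mu$, so every point of $\Lambda$ is within $\eps/2$ of $\supp\mu$. This proves (ii).

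\smallskip\noindent\emph{Step 4: hyperbolicity and local maximality.}
For $B\in\cB$ and $y\in\Lambda^*$, Lemma \ref{patch} gives $|T_y^{-1}|\le c:=Ce^{\delta m}$. Replacing $y$ by $fy$ only shifts the indices of $T_y$, so this bound holds on all of $\Lambda$. Thus Lemma \ref{split} applies on $\Lambda$ to every $B\in\cB$.

Take $B=Dg$. Then $\im P(y)\subset\im Dg(f^{-1}y)=T_yM$. Therefore
\[
T_yM=\im P(y)\oplus(\ker P(y)\cap T_yM),
\]
and by Lemma \ref{split} this is a hyperbolic splitting for $Df$.

The map $f|_\Lambda$ is conjugate to a subshift of finite type, so it has the shadowing property. Hence, if the orbit of a point $z$ stays close enough to $\Lambda$, there is $y\in\Lambda$ for which $u_n=f^nz-f^ny$ is uniformly as small as we wish. Taylor's formula gives $\|(T_yu)_{n+1}\|\le C\|u_n\|^{1+\alpha}$. So $\|u\|_\infty\le cC\|u\|_\infty^{1+\alpha}$, which forces $u=0$. Thus $\Lambda$ is locally maximal, and it is a hyperbolic horseshoe.

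\subsection{Dominated splitting for cocycles}
It remains to prove (iv). Let $P_a$ and $Q_a$ be the projections on $\Lambda$ given by Lemma \ref{split} for $B=e^{-a}A\in\cB$. They are continuous and commute with the cocycle. By \eqref{dich},
\begin{equation}\label{rates}
\|\cA^n_yQ_a(y)\|\le ce^{an},\qquad\|P_a(y)u\|\le ce^{-an}\|\cA^n_yu\|\qquad(n\ge1).
\end{equation}

For $y=\pi\omega\in\Lambda^*$, Lemma \ref{patch} gives $\|P_a(y)-\hat P(\omega_0)\|<1$. Each of these two projections is then injective on the image of the other, so they have the same rank. The rank of $P_a$ is constant along orbits by Lemma \ref{split}. Hence, everywhere on $\Lambda$,
\begin{equation}\label{rank}
\operatorname{rank}P_a=\sum_{j\le i,\ \lambda_j>a}d_j .
\end{equation}

Next let $a<a'$. By \eqref{rates}, $\|P_{a'}(y)Q_a(y)\|\le c^2e^{(a-a')n}$ for all $n\ge1$, so $P_{a'}Q_a=0$. Given $u\in\im P_{a'}(y)$, write $u=\cA^n_zu_n$ with $z=f^{-n}y$ and $u_n\in\im P_{a'}(z)$. Then \eqref{rates} gives
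\[
\|Q_a(y)u\|=\|\cA^n_zQ_a(z)u_n\|\le ce^{an}\|u_n\|\le c^2e^{(a-a')n}\|u\|,
\]
so $Q_aP_{a'}=0$ as well. Thus $P_aP_{a'}=P_{a'}P_a=P_{a'}$, and $P_a-P_{a'}$ is a projection onto $\im P_a\cap\ker P_{a'}$.

Comparing ranks by \eqref{rank}, we get $P_{a_1^+}=0$ and $P_{a_j^-}=P_{a_{j+1}^+}$ for $1\le j\le i$. Define
\[
E_j(y)=\im\big(P_{a_j^-}(y)-P_{a_j^+}(y)\big),\qquad F_i(y)=\im Q_{a_{i+1}^+}(y).
\]
These are the images of continuous projections that annihilate one another and sum to $\Id$. So they form a continuous splitting of $X$, and $\dim E_j=d_j$ by \eqref{rank}. The operator $A(y)$ maps each summand into the corresponding summand at $fy$. It is injective on the finite-dimensional space $E_j(y)$ by \eqref{rates}, so $A(y)E_j(y)=E_j(fy)$.

Finally, a vector $u\in E_j(y)$ satisfies $P_{a_j^-}(y)u=u=Q_{a_j^+}(y)u$. For such $u$ and for $v\in F_i(y)$, \eqref{rates} gives
\begin{gather*}
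c^{-1}e^{(\lambda_j-\eps/2)n}\|u\|\le\|\cA^n_yu\|\le ce^{(\lambda_j+\eps/2)n}\|u\|,\\
\|\cA^n_yv\|\le ce^{(\lambda_{i+1}+\eps/2)n}\|v\| .
\end{gather*}
These imply (iv) for every $n$ with $e^{\eps n/2}\ge c$. The proof of Theorem \ref{main} is complete. \qed

\end{document}
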